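\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Continuous CM--regularity via Mumford's induction]{Continuous CM--regularity and generic vanishing\\ via Mumford's induction}
\author{Claude}
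\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Raychaudhury says that the cohomological support loci of a continuously $k$--regular torsion--free sheaf are empty in degrees above $k$, provided the polarization is the product of a globally generated line bundle and the pull--back of an ample line bundle on the Albanese variety. We give a short proof, which uses one short exact sequence and an induction on the dimension of the support. It works for all coherent sheaves, on singular varieties, and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

On a polarized variety $(X,H)$, the Castelnuovo--Mumford (CM) regularity of a coherent sheaf $\cF$ turns finitely many vanishing conditions into infinitely many. When $X$ is irregular, one may impose these conditions only on a general twist of $\cF$ by $\Pic^0(X)$. This leads to the \emph{continuous CM--regularity} of Mustopa \cite{Mus}. In terms of the loci
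\[
V^i(\cF)=\{\zeta\in\Pic^0(X)\mid H^i(\cF\otimes\zeta)\neq0\},
\]
the sheaf $\cF$ is \emph{continuously $k$--regular} if $V^i(\cF\otimes H^{k-i})\neq\Pic^0(X)$ for every $i\geq1$.

Generic vanishing theory asks for more, namely that the loci $V^i(\cF)$ have large codimension. One calls $\cF$ a \emph{GV$_{-k}$ sheaf} if $\codim V^i(\cF)\geq i-k$ for all $i$, and \emph{M--regular} if $\codim V^i(\cF)>i$ for all $i\geq1$. The following question compares the two points of view. The cases $k=0,1$ were raised in \cite{Mus}, and the general case in \cite[Question 1.2]{Ray}.

\begin{question}\label{q}
Suppose that $H$ is ample and globally generated on a smooth projective variety $X$, and that $\cF$ is torsion--free and continuously $k$--regular, with $0\leq k\leq\dim X$. Must $\cF$ be GV$_{-(k-1)}$ when $k\geq1$, and M--regular when $k=0$?
\end{question}

Mustopa settled the case $k=1$ for many surfaces and for certain ruled threefolds. K\"uronya and Mustopa \cite{KM} then related continuous regularity to generic vanishing for semihomogeneous bundles on abelian varieties. In arbitrary dimension, Raychaudhury proved the following result, which covers all polarized abelian varieties.

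\begin{thmA}[{\cite[Theorem A]{Ray}}]
Let $X$ be a smooth complex projective variety with a polarization of the form $H=H_1\otimes\alb_X^*H_2$, where $H_1$ is a globally generated line bundle on $X$ and $H_2$ is an ample line bundle on $\Alb(X)$. Let $0\leq k\leq\dim X$, and let $\cF$ be a continuously $k$--regular torsion--free coherent sheaf on $(X,H)$. Then:
\begin{itemize}
\item[(1)] $V^i(\cF)=\emptyset$ for every $i\geq k+1$;
\item[(2)] $\codim V^k(\cF)\geq1$ if $k\neq0$.
\end{itemize}
Consequently Question \ref{q} has a positive answer for $(X,H)$.
\end{thmA}

The aim of this note is to give a simpler proof of Theorem A. We deduce it from the next statement, which has no smoothness or torsion--freeness hypothesis and is therefore better suited to induction. In it, continuous regularity is taken with respect to $a$ (Definition \ref{defreg}).

\begin{thmB}
Let $a:X\to A$ be a morphism from a projective variety to an abelian variety, over an algebraically closed field. Let $H=H_1\otimes a^*H_2$, where $H_1$ is a globally generated line bundle on $X$ and $H_2$ is an ample line bundle on $A$. If a coherent sheaf $\cF$ is continuously $k$--regular for some $k\in\mathbb Z$, then $\cF\otimes a^*\zeta$ is $(k+1)$--regular for every $\zeta\in\Pic^0(A)$.
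\end{thmB}

The only earlier proof of Theorem A that we know is the one in \cite{Ray}. It first treats the case where every twist of $H$ by $\Pic^0(A)$ is globally generated; for torsion--free sheaves on smooth polarized varieties, that case of Theorem B is part of \cite[Theorem 3.8]{Ray}. The sheaf $\cF\otimes\zeta$ is realized there as the kernel of a restriction map, so one has to lift cohomology classes from a divisor. This is done with two smooth divisors $Y\in|H\otimes\xi|$ and $Z\in|H\otimes\xi^{-1}|$ given by Bertini's theorem, their sum $Y+Z$, and a lemma of Totaro on partial regularity. The general case is then reached by passing to an \'etale cover of $X$.

Here we fix $\zeta$ first, and only afterwards choose a section of $H\otimes\alpha$ with $\alpha\in\Pic^0(A)$ general. The sheaf to be studied is then the \emph{middle} term of
\[
0\longrightarrow\cF\otimes H^{-1}\otimes\zeta\alpha^{-1}\longrightarrow\cF\otimes\zeta\longrightarrow\cG\otimes\zeta\longrightarrow0 .
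\]
However special $\zeta$ may be, the twist $\zeta\alpha^{-1}$ is general, so the hypothesis applies to the left term. The right term has smaller support. No classes have to be lifted, and the section only needs to be a non--zero--divisor on $\cF$. Thus Bertini's theorem, the second divisor, partial regularity and the \'etale cover all drop out.

The ingredients are classical. The induction is the one by which Mumford showed that $k$--regularity implies $(k+1)$--regularity \cite[Lecture 14]{Mum66}. The use of base--point--free continuous systems in place of linear systems is the idea behind the continuous global generation of Pareschi and Popa \cite[Definition 2.10, Remark 2.11]{PP}. Divisors in twists of $|H|$ were used to kill the top cohomology group in \cite[Proposition 2.1]{Mus}; see also Step 1 of the proof of \cite[Proposition 3.7]{Ray}. That continuous regularity passes to such divisors was observed in \cite[Lemma 2.11]{Ray}, and we include the short verification. Our contribution is the order of choices described above, which handles all degrees at once.

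\subsection{Organization} Section \ref{secprelim} contains the definitions and the three textbook facts that we use. Theorems A and B are proved in \S\ref{secproof}. In \S\ref{secvar}, which is not needed for them, we note that the same argument applies to every continuously globally generated line bundle.

\subsection{Conventions} Unless stated otherwise, the ground field is algebraically closed of any characteristic. The empty set has dimension $-1$ and infinite codimension. Statements in \cite{Mus}, \cite{PP} and \cite{Ray} are numbered as in the arXiv versions.

\section{Support loci and continuous CM--regularity}\label{secprelim}

Fix a projective variety $X$, a line bundle $H$ on $X$, and a morphism $a:X\to A$ to an abelian variety. The group $\hat A=\Pic^0(A)$ is written multiplicatively. For a coherent sheaf $\cF$ on $X$, we abbreviate $\cF\otimes H^{m}$ to $\cF(m)$ and, for $\zeta\in\hat A$, we abbreviate $\cF\otimes a^*\zeta$ to $\cF\otimes\zeta$.

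\subsection{Definitions} As in \cite[\S2]{Ray}, we work relative to $a$. When $X$ is a smooth complex variety and $a=\alb_X$, the map $a^*$ identifies $\hat A$ with $\Pic^0(X)$, and one recovers the notions of the introduction.

\begin{definition}
\textbf{(Support loci)} For $i\geq0$, put $V^i(\cF)=\{\zeta\in\hat A\mid H^i(\cF\otimes\zeta)\neq0\}$.
\end{definition}

\begin{definition}\label{defreg}
\textbf{(Regularity)} Let $k\in\mathbb Z$. The sheaf $\cF$ is \emph{$k$--regular} if $H^i(\cF(k-i))=0$ for all $i\geq1$. It is \emph{continuously $k$--regular} if $V^i(\cF(k-i))\neq\hat A$ for all $i\geq1$.
\end{definition}

A $k$--regular sheaf is continuously $k$--regular, since the origin of $\hat A$ lies in none of the loci in question.

\subsection{Three standard facts} Apart from the long exact cohomology sequence, the proofs of Theorems A and B use only the following.

\begin{itemize}
\item[(F1)] Each $V^i(\cF)$ is closed in $\hat A$, by semicontinuity, and is empty for $i>\dim X$ \cite[III.12.8, III.2.7]{Har}.

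\item[(F2)] If $L$ is an ample line bundle on $A$, then $H^0(L)\neq0$ and the morphism $\varphi_L:A\to\hat A$, $y\mapsto t_y^*L\otimes L^{-1}$, is surjective \cite[\S\S8, 13, 16]{Mum70}. Here $t_y$ is translation by $y$.

\item[(F3)] A coherent sheaf $\cF$ has finitely many associated points, among them the generic points of $\Supp\cF$. If a section $s$ of a line bundle $M$ vanishes at no associated point of $\cF$, then $s:\cF\otimes M^{-1}\to\cF$ is injective \cite[Theorem 3.1]{Eis}. The cokernel is supported on $\Supp\cF\cap\{s=0\}$, which has smaller dimension than $\Supp\cF$ if $\cF\neq0$.
\end{itemize}

\section{From continuous CM--regularity to generic vanishing}

\subsection{Proofs of Theorems A and B}\label{secproof} In this subsection $H=H_1\otimes a^*H_2$ is as in Theorem B.

\begin{lemma}\label{section}
Let $S\subset X$ be a finite set of points and $U\subset\hat A$ a non--empty open set. Then for some $\alpha\in U$, the line bundle $H\otimes\alpha$ has a section that vanishes at no point of $S$.
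\end{lemma}

\begin{proof}
Replacing each point of $S$ by a closed point in its closure, we may assume that $S$ consists of closed points. As $H_1$ is globally generated, a general $\sigma\in H^0(H_1)$ vanishes nowhere on $S$. By (F2) there is a non--zero $\theta\in H^0(H_2)$, and each of the finitely many conditions
\[
\varphi_{H_2}(y)\in U,\qquad\quad \theta(a(x)+y)\neq0\quad(x\in S)
\]
defines a non--empty open set of points $y\in A$. Choose $y$ satisfying all of them, and take $\alpha=\varphi_{H_2}(y)$. Then $\sigma\otimes a^*t_y^*\theta$ is the required section of $H_1\otimes a^*t_y^*H_2\cong H\otimes\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We use induction on $\dim\Supp\cF$, the case $\cF=0$ being trivial. Fix $\zeta\in\hat A$. By the hypothesis and (F1),
\[
W=\bigcup_{i\geq1}V^i(\cF(k-i))
\]
is a proper closed subset of $\hat A$. Lemma \ref{section} gives an $\alpha\in\hat A$ with $\zeta\alpha^{-1}\notin W$, and a section of $H\otimes\alpha$ that vanishes at no associated point of $\cF$. By (F3), this section yields an exact sequence
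\begin{equation}\label{seq}
0\longrightarrow\cF(-1)\otimes\alpha^{-1}\longrightarrow\cF\longrightarrow\cG\longrightarrow0,
\qquad\dim\Supp\cG<\dim\Supp\cF .
\end{equation}

The sheaf $\cG$ is continuously $k$--regular. Indeed, pick $\beta\in\hat A$ with $\beta\notin W$ and $\beta\alpha^{-1}\notin W$. For $i\geq1$, \eqref{seq} gives the exact sequence
\[
H^i(\cF(k-i)\otimes\beta)\longrightarrow H^i(\cG(k-i)\otimes\beta)\longrightarrow H^{i+1}(\cF(k-i-1)\otimes\beta\alpha^{-1}),
\]
whose outer terms vanish by the choice of $\beta$.

For $i\geq1$, \eqref{seq} also gives the exact sequence
\[
H^i(\cF(k-i)\otimes\zeta\alpha^{-1})\longrightarrow H^i(\cF(k+1-i)\otimes\zeta)\longrightarrow H^i(\cG(k+1-i)\otimes\zeta).
\]
The left term vanishes because $\zeta\alpha^{-1}\notin W$, and the right term vanishes by the induction hypothesis applied to $\cG$. Hence $\cF\otimes\zeta$ is $(k+1)$--regular.
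\end{proof}

\begin{proof}[Proof of Theorem A]
Take $a=\alb_X$. By repeated use of Theorem B, the sheaf $\cF$ is continuously $m$--regular for every $m\geq k$. Let $i\geq k+1$. Then $\cF$ is continuously $(i-1)$--regular, so by Theorem B every $\cF\otimes\zeta$ is $i$--regular. As $i\geq1$, this includes the vanishing $H^i(\cF\otimes\zeta)=0$, and (1) follows. If $k\geq1$, the case $i=k$ of Definition \ref{defreg} says that the closed set $V^k(\cF)$ is not all of $\hat A$, which is (2).

Finally, if $k=0$, then $\cF$ is M--regular by (1). If $k\geq1$, the inequality $\codim V^i(\cF)\geq i-k+1$ is trivial for $i<k$, is (2) for $i=k$, and follows from (1) for $i>k$. So $\cF$ is GV$_{-(k-1)}$.
\end{proof}

\subsection{A variant}\label{secvar} The form of $H$ entered only through Lemma \ref{section}. Following \cite[Definition 2.10]{PP}, we call a coherent sheaf $\mathcal E$ on $X$ \emph{continuously globally generated} (with respect to $a$) if the evaluation map $\bigoplus_{\alpha\in U}H^0(\mathcal E\otimes\alpha)\otimes a^*\alpha^{-1}\to\mathcal E$ is onto for every non--empty open $U\subset\hat A$.

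\begin{corollary}\label{cgg}
Let $H$ be a continuously globally generated line bundle, and let $\cF$ be a continuously $k$--regular coherent sheaf. Then $\cF\otimes\zeta$ is $(k+1)$--regular for every $\zeta\in\hat A$. If $k\geq0$, conclusions (1) and (2) of Theorem A hold for $\cF$.
\end{corollary}

\begin{proof}
It suffices to prove Lemma \ref{section} for $H$, and again we may take the points of $S$ closed. Shrink $U$ so that $h^0(H\otimes\alpha)$ is constant on it. By Grauert's theorem \cite[III.12.9]{Har}, the pairs $(\alpha,s)$ with $\alpha\in U$ and $s\in H^0(H\otimes\alpha)$ form a vector bundle over $U$, whose total space is irreducible. For each $x\in S$, the condition $s(x)\neq0$ defines an open subset of it, which is non--empty by the hypothesis on $H$. These finitely many open subsets have a common point.
\end{proof}

\begin{example}
Suppose that $a$ is finite and that $V^i(H)=\emptyset$ for all $i\geq1$. Then $a_*H$ is M--regular on $A$, and M--regular sheaves on abelian varieties are continuously globally generated \cite[Proposition 2.13]{PP}. Since $a^*a_*H\to H$ is onto, Corollary \ref{cgg} applies to $H$. For $X$ smooth over $\mathbb C$, Kodaira vanishing shows that one may take $H=\omega_X\otimes L$ with $L$ any ample line bundle. The case $L=Q\otimes\alb_X^*H_2$, with $Q$ nef and $H_2$ ample, recovers \cite[Theorem 3.13]{Ray}.
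\end{example}

\end{document}
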